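\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\logBK}{\log_{\mathrm{BK}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Spec}{Spec}

\title{Mixed Elliptic Chabauty-Kim by Reduction of Structure Group}
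\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Corwin's theorem on the form of a level $3$ Chabauty-Kim function for $\Zb[1/\ell]$-points on a punctured elliptic curve of Selmer rank one. We regard finitely many Selmer classes as a single torsor and reduce its structure group three times. This places the five functions of the theorem in a vector space of dimension at most four. The argument uses no Tannakian Galois group, period homomorphism or elimination, and it shows that the resulting function is nonzero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Extended Abstract}

The purpose of this paper is to deduce the main theorem of \cite{Cor21} directly from the exact sequence of non-abelian cohomology (Theorem \ref{thm:intro} and \S\ref{sec:reduction}). Beyond the standard Chabauty-Kim diagram and its coordinates, there are three ingredients:
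\begin{itemize}
\item The involution $[-1]$, which splits the Lie algebra of the fundamental group into an even and an odd part (\S\ref{sec:involution})
\item A specialization argument, which controls the local classes away from $p$ (\S\ref{sec:local_geometry})
\item A chain of three subgroups in a power of the fundamental group, along which a tuple of Selmer classes can be reduced (\S\ref{sec:subgroups}-\ref{sec:three_steps})
\end{itemize}

\subsection{Non-Abelian Chabauty for a Punctured Elliptic Curve}

Let $E/\Qb$ be an elliptic curve with minimal Weierstrass model $\Ec$, and let $E'$ and $\Ec'$ be the complements of the origin $O$. Fix a prime $p$ of good reduction and a prime $\ell \neq p$. To a finite-dimensional quotient $\Pi$ of the unipotent fundamental group of $E'$, Kim's method (\cite{Kim09}) attaches maps
\[
\Ec'(\Zb[1/\ell]) \xrightarrow{\ \kappa\ } \Sel \xrightarrow{\ \loc_p\ } H^1_f(G_p;\Pi) \xrightarrow{\ \logBK\ } F^0 \backslash \Pi^{\dR}.
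\]
The composite is given by iterated Coleman integrals. An equation for the image of the Selmer variety $\Sel$ is therefore an equation for the integral points.

In rank one, level $2$ gives equations for $\Ec'(\Zb)$ (\cite{Kim10}). Inverting $\ell$ adds a parameter to the Selmer variety, and one has to pass to level $3$. There the target is an affine space with four coordinates $J_1,\dots,J_4$.

\subsection{Earlier Work in Level \texorpdfstring{$3$}{3}}

Corwin (\cite[\S 1.7, \S 10.2]{Cor21}) found an equation involving only $J_4$, $J_3$, $J_1J_2$, $J_1^3$ and $J_1$. He describes Selmer classes as $\mathrm{GL}_2$-equivariant cocycles on the unipotent radical of a Tannakian group of Galois representations. He identifies localization with evaluation at a $p$-adic period point, by a theorem since proved with Dan-Cohen (\cite{CDC26}). He then splits $\Lie \Pi$ using Hain--Matsumoto (\cite{HM20}), computes the universal cocycle in a shuffle algebra, and eliminates variables.

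Two other approaches are close to ours. Betts (\cite{Bet23}; see also Brown \cite{Bro17}) gives Selmer varieties the structure of filtered schemes and counts functions of bounded weight. Here that count allows the three further terms $J_2$, $J_1^2$ and $1$ (see \cite[\S 10.2]{Cor21}). Balakrishnan, Bianchi and Dogra (\cite{BBD26}) obtain determinantal equations in level $3$ for rank at most $2$ by mapping the Selmer variety to an abelian extension group. They use the elliptic polylogarithm sheaf, known formulas for its extension classes, and a computation of its Frobenius structure in level $4$.

\subsection{This Work: Reduction of Structure Group}

A \emph{reduction type} $\alpha=(\alpha_v)$ consists of an element of the N\'eron component group of $E$ at each prime $v$. A subscript $\alpha$ on a set of points selects those with the prescribed reductions. We call $\alpha$ \emph{symmetric} if $2\alpha_v=0$ at every prime $v \neq \ell$ of split multiplicative reduction. Let $V$ be the rational $p$-adic Tate module of $E$, so that $V^\vee=h^1(E)$.

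\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $E$ has $p$-Selmer rank $1$ and that $H^1_f(G_{\Qb};h^1(E))=0$, as the Bloch-Kato conjecture predicts. Then for every reduction type $\alpha$, the set $\Ec'(\Zb[1/\ell])_\alpha$ lies in the zero locus of a function
\[
c_1 J_4 + c_2 J_3 + c_3 J_1 J_2 + c_4 J_1^3 + c_5 J_1
\]
with the following properties:
\begin{itemize}
\item The $c_i \in \Qp$ are not all zero, and they are polynomials over $\Zb$ in $p$-adic periods of mixed elliptic Galois representations.
\item The $J_i$ are the iterated integrals of \S\ref{sec:coordinates}, based at a tangent vector at $O$. If $\alpha$ is not symmetric, the constants of integration in $J_3$ and $J_4$ are chosen to depend on $\alpha$.
\end{itemize}
\end{thm}

In \cite{Cor21}, the nonvanishing of the function is left to a period conjecture. Our proof gives it directly. It also applies to curves with complex multiplication.

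\begin{rem}\label{rem:normalization}
The statement in \cite{Cor21} does not fix a basepoint, so we spell out how our normalization compares.
\begin{enumerate}
\item The splitting quoted in \cite[\S 10.3]{Cor21} concerns a tangential basepoint at $O$, and that is the basepoint we use. Rewriting the function in integrals from an ordinary point introduces terms in $J_2$, $J_1^2$ and $1$. We do not claim that these cancel.
\item In \cite[\S 3.4.2, \S 12.2]{Cor21}, each $\alpha$ is handled by twisting or by moving the basepoint, so the constants of integration vary with $\alpha$ there too. We change only two constants, and only for non-symmetric $\alpha$, which do not occur in the two examples of that paper. We do not claim, or expect, that this change can be avoided (Remark \ref{rem:bernoulli}).
\item We correct a sign in the formula for $J_4$ (Remark \ref{rem:sign}).
\end{enumerate}
\end{rem}

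The idea of the proof is as follows. A finite set $\Sigma$ of Selmer classes is a single torsor under $\Pi^\Sigma$, whose Lie algebra is $\Lie\Pi \otimes R$ for the ring $R$ of functions on $\Sigma$. Each of the three graded pieces of $\Pi$ contributes one element of $R$; call these $w$, $\tau$ and $s$. For symmetric $\alpha$ and a prime $\ell$ of good reduction, say, the torsor reduces to a subgroup whose odd coordinates all lie in
\[
\langle w,\ w^3,\ w\tau,\ s\rangle \subseteq R.
\]
The five functions then lie in this space, because $\logBK$ is natural in the group. We never compute the localization map or use a scheme structure on the Selmer variety, and we do not need $\Lie \Pi$ to be semisimple.

Several ideas here are borrowed. The final count is of the kind used in \cite{Bro17} and \cite{Bet23}. Combining several points to produce an abelian extension goes back to work on Zagier's conjecture (\cite{BD94}, \cite{Wil97}, \cite{GL98}) and is central to \cite{BBD26}. The splitting by $[-1]$ and the decomposition (\ref{eqn:local}) appear in \cite[\S 2]{BBD26}. Lemma \ref{lemma:constant} is a variant of results of \cite{KT08} and \cite{BD19}. What we add is the reduction argument of \S\ref{sec:reduction}.

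\subsubsection{Paper Outline}

In \S\ref{sec:BK}, we recall standard facts on Bloch-Kato groups. In \S\ref{sec:level3}, we construct the involution and record the degree and parity of each $J_i$. In \S\ref{sec:selmer}, we treat the primes away from $p$ and state the theorem for Selmer varieties. We prove it in \S\ref{sec:reduction}. The appendix contains an elementary lemma on cocycles.

\subsection{Notation}

We write $G=G_{\Qb}$, and $I_v \subseteq G_v$ for the inertia and decomposition groups at a prime $v$. Cohomology is continuous, $h^i=\dim H^i$, and $\langle\ \rangle$ denotes linear span over $\Qp$. We identify unipotent groups and Selmer varieties with their sets of $\Qp$-points. Torsors are right torsors, and paths compose from right to left. We assume $\Ec'(\Zp) \neq \emptyset$, since otherwise there are no integral points.

\section{Bloch-Kato Groups}\label{sec:BK}

\subsection{Ranks of Global and Local Groups}

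\begin{fact}\label{fact:global}
Under the hypotheses of Theorem \ref{thm:intro},
\[
h^1_f(G;V)=1, \qquad h^1_f(G;\Qp(1))=0, \qquad h^1_f(G;V(1))=1.
\]
\end{fact}

The first equality is the hypothesis on the Selmer rank. The second holds because $H^1_f(G;\Qp(1))=\Zb^\times\otimes\Qp$ by Kummer theory (\cite{BK90}). The third is the Poitou-Tate formula (\cite[II.2.2.2]{FPR94}), which in this case reads
\[
h^1_f(G;V(1))=h^1_f(G;V^\vee)+\dim D_{\dR}(V(1))/F^0-h^0(G_{\mathbb{R}};V(1))=0+2-1.
\]

\begin{fact}\label{fact:local}
Let $v \neq p$. Then $V$, $\Qp(1)$ and $V(1)$ have no nonzero $G_v$-invariants, $h^1(G_v;V)=0$, and $h^1(G_v;\Qp(1))=1$. Moreover, $h^1(G_v;V(1))$ is $1$ if $E$ has split multiplicative reduction at $v$ and is $0$ otherwise.
\end{fact}

Indeed, $V^{G_v}=0$ because $E(\Qb_v)$ has finite torsion. If the reduction is potentially good, then $V$ has Frobenius weight $-1$. If not, $V$ is an extension of a character $\chi$ by $\chi(1)$, where $\chi^2=1$, and $\chi=1$ exactly in the split multiplicative case. The assertions now follow from Tate's formula $h^1(G_v;M)=h^0(G_v;M)+h^0(G_v;M^\vee(1))$.

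\subsection{The Non-Abelian Logarithm}

Let $H$ be a unipotent group over $\Qp$ with an action of $G_p$ for which $\Lie H$ is crystalline. Write $D=D_{\cris}$ and $H^{\dR}=\exp D(\Lie H)$. A class in $H^1(G_p;H)$ is \emph{crystalline} if the coordinate ring of its torsor $P$ is a union of crystalline representations. Equivalently, the class becomes trivial in $H^1(G_p;H(B_{\cris}))$. These classes form the set $H^1_f(G_p;H)$.

\begin{fact}[{\cite[\S 1-2]{Kim09}; see also \cite[\S 5]{Bet17}}]\label{fact:log}
Suppose that $1$ is not an eigenvalue of Frobenius on $D(\Lie H)$. For crystalline $P$, the $H^{\dR}$-torsor $\Spec D(\Oc(P))$ has a unique Frobenius-fixed point $\gamma^{\varphi}$. Its Hodge filtration defines a subtorsor under $F^0=F^0H^{\dR}$, whose points $\gamma^{\mathrm H}$ we call Hodge points. The map
\[
\logBK \colon H^1_f(G_p;H) \to F^0\backslash H^{\dR}, \qquad [P] \mapsto F^0\,(\gamma^{\mathrm H})^{-1}\gamma^{\varphi},
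\]
is natural for $G_p$-equivariant homomorphisms between such groups $H$.
\end{fact}

\section{The Level \texorpdfstring{$3$}{3} Quotient}\label{sec:level3}

Let $b$ be the tangent vector at $O$ dual to a N\'eron differential. From now on, $\Pi$ is the maximal $3$-step quotient of the $\Qp$-unipotent \'etale fundamental group of $E'_{\overline{\Qb}}$ at $b$. Torsors of paths from $b$ define the Kummer maps
\[
\kappa\colon E'(\Qb)\to H^1(G;\Pi), \qquad \kappa_v\colon E'(\Qb_v)\to H^1(G_v;\Pi).
\]
The Lie algebra $L=\Lie\Pi$ is free $3$-step nilpotent on two generators. Its descending central series therefore has graded pieces $V$, $\wedge^2V=\Qp(1)$ and $V\otimes\wedge^2V=V(1)$. The last of these is the center $Z$.

\subsection{The Involution}\label{sec:involution}

\begin{lemma}\label{lemma:involution}
There is a $G$-equivariant involution $\iota$ of $\Pi$, acting as $-1$ on $V$, such that $\kappa_v(-z)=\iota\,\kappa_v(z)$ for all $v$ and all $z \in E'(\Qb_v)$.
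\end{lemma}

\begin{proof}
In the punctured tangent line at $O$, the unipotent paths from $b$ to $-b$ form the Kummer $\Qp(1)$-torsor of $-1$. This torsor is trivial because $-1$ is torsion. Paths in the tangent line map equivariantly to paths in $E'$ (\cite[\S 15]{Del89}), so there is a $G$-fixed path $\delta$ from $b$ to $-b$ in $E'$. Put $\iota(u)=\delta^{-1}\,[-1](u)\,\delta$. Then $\iota^2$ is conjugation by the $G$-fixed loop $[-1](\delta)\,\delta$, which is trivial by Fact \ref{fact:local}. Finally, $\gamma\mapsto[-1](\gamma)\,\delta$ is an equivariant, $\iota$-semilinear bijection from paths $b\to z$ to paths $b \to -z$.
\end{proof}

The involution acts on the three graded pieces by $-1$, $+1$, $-1$. Its eigenspaces give a $G$-stable decomposition $L=L^-\oplus L^+$ with
\begin{equation}\label{eqn:structure}
Z\subseteq L^-,\quad L^-/Z=V,\quad L^+=\Qp(1),\quad [L^-,L^-]\subseteq L^+,\quad [L^-,L^+]\subseteq Z,\quad [L^+,L^+]=0.
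\end{equation}

\subsection{Coordinates on the Local Selmer Variety}\label{sec:coordinates}

\begin{fact}[{\cite{Ols11}, \cite[Theorem 1]{Kim09}}]\label{fact:comparison}
The representation $L$ and the classes $\kappa_p(z)$ for $z\in\Ec'(\Zp)$ are crystalline. The composite
\[
j=\logBK\circ\,\kappa_p\colon \Ec'(\Zp)\to F^0\backslash\Pi^{\dR}
\]
is the de Rham unipotent Albanese map, defined by the formula of Fact \ref{fact:log} for the de Rham path torsors. A nonzero regular function on the target pulls back to a function with finitely many zeros. In particular, $j$ has Zariski dense image.
\end{fact}

The Frobenius weights of $D(L)$ are negative, so Fact \ref{fact:log} applies to every Galois-stable subgroup of a power of $\Pi$.

Choose an equation $y^2=x^3+a_4x+a_6$ for $E$, and put $e_0=dx/y$ and $e_1=x\,dx/y$. Let $\Ub$ be the group of exponentials of Lie polynomials in two letters $A_0,A_1$, taken modulo words of length at least $4$. A word $e_{i_1}\cdots e_{i_n}$ denotes the function on $\Ub$ that reads off the coefficient of $A_{i_1}\cdots A_{i_n}$. Let $\Gamma$ be a $\Ub$-valued Coleman function with
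\[
d\Gamma=(e_0A_0+e_1A_1)\,\Gamma.
\]
Its coefficients are the iterated integrals of $e_0$ and $e_1$. It is unique up to right multiplication by an element of $\Ub$, that is, up to constants of integration.

\begin{fact}[{\cite[Propositions 4.20 and 5.4]{Bea20}}]\label{fact:beacom}
For a basepoint $z_0\in\Ec'(\Zp)$, the level $3$ de Rham fundamental group is $\Ub$, with
\[
F^0=\exp(\Qp B), \qquad B=A_1+2[[A_0,A_1],A_1],
\]
and the Albanese map is $z\mapsto F^0\,\Gamma(z)\Gamma(z_0)^{-1}$. The affine space $F^0\backslash\Ub$ has coordinates
\[
J_1=e_0,\qquad J_2=e_0e_1,\qquad J_3=e_0e_1e_0,\qquad J_4=e_0e_1e_1-2e_1.
\]
\end{fact}

To base the integrals at $b$, put $f=2y/x$ and write $\Gamma=\exp(fB)\,\widetilde\Gamma$ near $O$. Then
\begin{equation}\label{eqn:gauge}
d\widetilde\Gamma=\Big(e_0A_0+(e_1-df)A_1+fe_0\,[A_0,A_1]+\big(\tfrac12f^2e_0-2\,df\big)[[A_0,A_1],A_1]\Big)\widetilde\Gamma.
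\end{equation}
Since $df=(x-a_4/x-2a_6/x^2)e_0$, the only pole at $O$ is the simple pole of $fe_0=2\,dx/x$. We fix $\Gamma$ by the usual condition $\widetilde\Gamma=(1+O(t))\,t^{-4[A_0,A_1]}$, where $t$ is a local parameter with $dt(b)=1$. We write $J_i(z)$ for $J_i(\Gamma(z))$.

The substitution $(z,A_0,A_1)\mapsto(-z,-A_0,-A_1)$ preserves $fB$ and the differential equation. It also preserves the condition at $O$, because $\log(-1)=0$. Hence $J_1$, $J_3$ and $J_4$ are odd functions of $z$, and $J_2$ is even.

\begin{rem}\label{rem:sign}
In \cite{Bea20}, one has $B=A_1+\lambda[[A_0,A_1],A_1]$ for a constant $\lambda$, so that $J_4=e_0e_1e_1-\lambda e_1$. The value printed in \cite[\S 10.2]{Cor21} is $\lambda=-2$. For the forms above, the value that removes the double pole in (\ref{eqn:gauge}), and thus lets $F^0$ extend over $O$, is $\lambda=2$. This agrees with \cite[\S 3.2]{BBD26} after rescaling the forms. The value of $\lambda$ plays no further role.
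\end{rem}

Choose a basis of $D(Z)$, extend it by two vectors to a basis of $D(L^-)$, and choose a basis of $D(L^+)$. Through the exponential, this gives five coordinates on $\Pi^{\dR}$. We assign \emph{degree} $3$ to the two coordinates along $D(Z)$, degree $2$ to the one along $D(L^+)$, and degree $1$ to the other two. The next lemma is all that we use about the $J_i$.

\begin{lemma}\label{lemma:degrees}
Each $J_i(z)$ is the pullback along $j$ of a unique regular function on $F^0\backslash\Pi^{\dR}$, again denoted $J_i$. As a polynomial on $\Pi^{\dR}$, the function $J_1$ has only monomials of degree $1$, the function $J_2$ only monomials of degrees $0$ and $2$, and $J_3$, $J_4$ only monomials of degrees $1$ and $3$.
\end{lemma}

\begin{proof}
A Hodge path from $b$ to $z_0$ identifies $(\Pi^{\dR},F^0)$ with $(\Ub,F^0)$. Hodge paths and Frobenius-fixed paths are each closed under composition, so Fact \ref{fact:beacom} gives $j(z)=F^0\,\Gamma(z)g$ for some constant $g\in\Ub$. The required function is $u\mapsto J_i(ug^{-1})$, and it is unique by density.

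For $i=1,2,3,4$, this function is a combination of words of length at most $1,2,3,3$, respectively. The basis vector belonging to a coordinate of degree $n$ lies in the $n$th term of the descending central series. Expanding the exponential thus shows that a word of length $n$ has degree at most $n$.

Lemma \ref{lemma:involution} and Fact \ref{fact:log} give $j(-z)=\iota j(z)$. By uniqueness, $\iota$ fixes $J_2$ and negates $J_1$, $J_3$ and $J_4$. Since $\iota$ multiplies a monomial of degree $n$ by $(-1)^n$, the lemma follows.
\end{proof}

\section{Selmer Varieties}\label{sec:selmer}

\subsection{Local Geometry Away from \texorpdfstring{$p$}{p}}\label{sec:local_geometry}

Let $v\neq p$. The commutator subgroup of $\Pi$ is the vector group $L^+\oplus Z$, and the quotient $V$ has $H^0(G_v;V)=H^1(G_v;V)=0$. By Lemma \ref{lemma:cocycles}(1) and (2),
\begin{equation}\label{eqn:local}
H^1(G_v;\Pi)=H^1(G_v;L^+)\oplus H^1(G_v;Z).
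\end{equation}
After a choice of bases, Fact \ref{fact:local} lets us write a local class as a pair of numbers $(\tau_v,\rho_v)$, with $\rho_v=0$ unless the reduction is split multiplicative. The involution acts by $(\tau_v,\rho_v)\mapsto(\tau_v,-\rho_v)$.

\begin{lemma}\label{lemma:constant}
Let $\Yc$ be a smooth model of $E'$ over $\Zb_v$. If $z,z'\in\Yc(\Zb_v)$ reduce to the same connected component of the special fiber, then $\kappa_v(z)=\kappa_v(z')$.
\end{lemma}

\begin{proof}
A Galois \'etale cover of $E'_{\overline{\Qb}_v}$ of $p$-power degree descends to a Galois cover over a finite extension $K/\Qb_v$. It is tame along the special fiber of $\Yc_{\Oc_K}$, and that fiber is reduced. By Abhyankar's lemma, it becomes unramified at the generic points of the fiber after enlarging $K$. By purity, the normalization of $\Yc_{\Oc_K}$ in the cover is then \'etale (\cite[X.3.1, X.3.6]{SGA1}). Hence $E'_{\overline{\Qb}_v}$ and $\Yc_{\overline{\Zb}_v}$ have the same pro-$p$ path torsors.

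The fibers of an \'etale cover of $\Yc_{\overline{\Zb}_v}$ at $z$ and $z'$ are canonically its fibers at their reductions. The component containing these reductions is geometrically connected, since it has a rational point, and $I_v$ acts trivially on the geometric special fiber. A path between the reductions therefore gives an $I_v$-fixed point of the level $3$ torsor $P$ of paths from $z$ to $z'$.

Thus $P^{I_v}$ is a torsor under $H=\Pi_z^{I_v}$, where $\Pi_z$ is the level $3$ group based at $z$. The graded pieces of $\Pi_z$ are those of $\Pi$, so by Fact \ref{fact:local}, the Frobenius $\phi$ does not have the eigenvalue $1$ on $\Lie H$. Induction along the central series shows that $u\mapsto u\phi(u)^{-1}$ is bijective on $H$, so $\phi$ fixes a point of $P^{I_v}$. Composition with this $G_v$-fixed path identifies the torsors $\kappa_v(z)$ and $\kappa_v(z')$.
\end{proof}

\begin{cor}\label{cor:local}
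The map $\kappa_v$ is constant on $\Ec'(\Zb_v)_\alpha$. If $2\alpha_v=0$, then $\rho_v\circ\kappa_v$ vanishes on all of $E'(\Qb_v)_\alpha$.
\end{cor}

\begin{proof}
For the first claim, take $\Yc$ to be the N\'eron model minus its zero section. For the second, Lemma \ref{lemma:involution} reduces us to showing that $\kappa_v(z)=\kappa_v(-z)$. If $z$ is integral, this follows from the first claim. Otherwise, the coordinates of $z$ on $\Ec'$ have valuations $-2n$ and $-3n$ for some $n>0$. Multiplying the coordinates by $v^{2n}$ and $v^{3n}$ gives an affine Weierstrass model with special fiber $y^2=x^3$. Both $z$ and $-z$ are integral on it and reduce to the complement of the cusp, which is connected. Take $\Yc$ to be the smooth locus of this model.
\end{proof}

\subsection{Global Selmer Varieties}

\begin{defn}
Let $\Sel_\alpha$ be the set of $\xi\in H^1(G;\Pi)$ that are crystalline at $p$ and satisfy $\loc_v\xi\in\kappa_v(\Ec'(\Zb_v)_\alpha)$ for all $v\neq\ell,p$. If $E$ has split multiplicative reduction at $\ell$, we also require $\loc_\ell\xi$ to lie in the Zariski closure of $\kappa_\ell(E'(\Qb_\ell)_\alpha)$ in the plane (\ref{eqn:local}).
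\end{defn}

Then $\kappa$ maps $\Ec'(\Zb[1/\ell])_\alpha$ into $\Sel_\alpha$. A point on a non-identity component is integral, so Corollary \ref{cor:local} shows that the functions $\tau_v$ and $\rho_v$ on $\Sel_\alpha$ satisfy:
\begin{itemize}
\item[(a)] For $v\neq\ell,p$, both $\tau_v$ and $\rho_v$ are constant, and $\rho_v=0$ if $\alpha$ is symmetric.
\item[(b)] Either $\rho_\ell=0$, or both $\tau_\ell$ and $\rho_\ell$ are constant.
\end{itemize}

\begin{rem}
If $\ell$ is not split multiplicative, the sets $\Sel_\alpha$ are the pieces of the Selmer variety defined in \cite[\S 3.4.2]{Cor21}. The computation in \cite[\S 10-11]{Cor21} takes $h^1_{f,\{\ell\}}(G;V(1))=1$, which by \cite[\S 5.3]{Cor21} is exactly this case. The extra condition at $\ell$, a refinement as in \cite{BD19}, lets us cover every $\ell$.
\end{rem}

For $\xi\in\Sel_\alpha$, put $J_i(\xi)=J_i(\logBK\loc_p\xi)$. These numbers compare the Frobenius and Hodge structures on the coordinate ring of the torsor $\xi$, a union of mixed elliptic Galois representations. We call them the \emph{$p$-adic periods} of $\xi$. For $\xi=\kappa(z)$, they are the Coleman integrals $J_i(z)$. In \S\ref{sec:reduction}, we prove:

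\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:intro}, there are $c_1,\dots,c_5\in\Qp$, not all zero, and $\epsilon_3,\epsilon_4\in\Qp$, both zero if $\alpha$ is symmetric, such that
\[
c_1(J_4-\epsilon_4)+c_2(J_3-\epsilon_3)+c_3J_1J_2+c_4J_1^3+c_5J_1
\]
vanishes on $\Sel_\alpha$. The $c_i$ may be taken to be polynomials over $\Zb$ in the $p$-adic periods of finitely many elements of $\Sel_\alpha$.
\end{thm}

Multiplying $\Gamma$ by a suitable central element of $\Ub$ subtracts $\epsilon_3$ and $\epsilon_4$ from $J_3$ and $J_4$ and leaves $J_1$ and $J_2$ unchanged. So this implies Theorem \ref{thm:intro}. Since the $J_i$ are algebraically independent, the function has finitely many zeros on $\Ec'(\Zp)$ by Fact \ref{fact:comparison}.

\section{Reduction Step}\label{sec:reduction}

Let $\Sigma$ be a nonempty finite subset of $\Sel_\alpha$, and let $R$ be the ring of functions $\Sigma\to\Qp$, with trivial Galois action. We regard $\tau_v$, $\rho_v$ and $J_i$ as elements of $R$. The group $\Pi^\Sigma$ has Lie algebra $L\otimes R$, and the members of $\Sigma$ together form one class
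\[
\xi_\Sigma\in H^1(G;\Pi)^\Sigma=H^1(G;\Pi^\Sigma).
\]
A \emph{reduction} of $\xi_\Sigma$ to a $G$-stable subgroup $H$ is a preimage in $H^1(G;H)$. Every reduction is crystalline at $p$ by Lemma \ref{lemma:cocycles}(3).

\subsection{A Chain of Subgroups}\label{sec:subgroups}

Let $R_1,R_2,R_3$ be subspaces of $R$ with
\begin{equation}\label{eqn:admissible}
1\in R_2,\qquad R_1R_1\subseteq R_2,\qquad R_1R_2\subseteq R_3.
\end{equation}
In particular, $R_1\subseteq R_3$. By (\ref{eqn:structure}), the bracket of two elements of the $G$-stable subspace
\[
L^-\otimes R_1+L^+\otimes R_2+Z\otimes R_3\ \subseteq\ L\otimes R
\]
lies in $L^+\otimes R_1R_1+Z\otimes R_1R_2$. The subspace is therefore the Lie algebra of a subgroup $H(R_1,R_2,R_3)$. For the same reason, each group in the chain
\begin{equation}\label{eqn:chain}
\Pi^\Sigma\ \supseteq\ H(R_1,R,R)\ \supseteq\ H(R_1,R_2,R)\ \supseteq\ H(R_1,R_2,R_3)
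\end{equation}
contains the commutator subgroup of the preceding one. The successive quotients are
\[
V\otimes R/R_1,\qquad \Qp(1)\otimes R/R_2,\qquad V(1)\otimes R/R_3.
\]
By Lemma \ref{lemma:cocycles}(1), a class moves one step down the chain as soon as its image in the corresponding quotient vanishes.

\subsection{Reducing the Structure Group}\label{sec:three_steps}

\begin{prop}\label{prop:reduction}
There are $w,s\in R$ such that $\xi_\Sigma$ has a reduction to $H(R_1,R_2,R_3)$, where
\[
R_1=\langle w\rangle,\qquad R_2=\langle 1,w^2,\tau_\ell\rangle,\qquad R_3=wR_2+\langle\rho_v : v\neq p\rangle+\langle s\rangle.
\]
\end{prop}

\begin{proof}
Using Fact \ref{fact:global}, choose generators $\pi$ of $H^1_f(G;V)$ and $\sigma$ of $H^1_f(G;V(1))$.

\emph{Degree $1$.} The image of $\xi_\Sigma$ in $H^1(G;V)\otimes R$ is crystalline at $p$, and it is trivial at every other prime by Fact \ref{fact:local}. So it equals $\pi\otimes w$ for some $w\in R$. This defines $R_1$ and $R_2$. The image vanishes modulo $R_1$, so $\xi_\Sigma$ has a reduction $\eta_1$ to $H(R_1,R,R)$.

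\emph{Local classes.} Let $H$ be either of the two middle groups in (\ref{eqn:chain}), and let $v\neq p$. We have $\tau_v\in R_2$, by definition for $v=\ell$ and by (a) otherwise. Thus $\loc_v\xi_\Sigma$ is the image of
\[
(\tau_v,\rho_v)\in H^1\big(G_v;\,(L^+\otimes R_2)\oplus (Z\otimes R)\big),
\]
and this coefficient group is a subgroup of $H$. The quotients in (\ref{eqn:chain}) have no $G_v$-invariants, so $H^1(G_v;H)\to H^1(G_v;\Pi^\Sigma)$ is injective by Lemma \ref{lemma:cocycles}(2). Hence every reduction of $\xi_\Sigma$ to $H$ restricts at $v$ to the image of $(\tau_v,\rho_v)$.

\emph{Degree $2$.} Each class $(\tau_v,\rho_v)$ maps to zero in $H^1(G_v;\Qp(1))\otimes R/R_2$. The image of $\eta_1$ in $H^1(G;\Qp(1))\otimes R/R_2$ is therefore trivial at all $v \neq p$ and crystalline at $p$. It vanishes because $H^1_f(G;\Qp(1))=0$. So $\xi_\Sigma$ has a reduction $\eta_2$ to $H(R_1,R_2,R)$.

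\emph{Degree $3$.} Put $R_3'=wR_2+\langle\rho_v : v\neq p\rangle$. The triple $(R_1,R_2,R_3')$ satisfies (\ref{eqn:admissible}), and each $(\tau_v,\rho_v)$ maps to zero in $H^1(G_v;V(1))\otimes R/R_3'$. So the image of $\eta_2$ lies in $H^1_f(G;V(1))\otimes R/R_3'$, and it equals $\sigma\otimes s$ for some $s\in R$. It vanishes modulo $R_3=R_3'+\langle s\rangle$, which gives the last reduction.
\end{proof}

\begin{cor}\label{cor:membership}
We have $J_1\in R_1$, $J_2\in R_2$, and $J_3,J_4\in R_3$.
\end{cor}

\begin{proof}
Let $\eta$ be a reduction to $H=H(R_1,R_2,R_3)$, and represent $\logBK\loc_p\eta$ by a point
\[
(u_\xi)_{\xi\in\Sigma}\ \in\ H^{\dR}=\exp\big(D(L^-)\otimes R_1+D(L^+)\otimes R_2+D(Z)\otimes R_3\big).
\]
By naturality along the projections $H\to\Pi$, the point $u_\xi$ represents $\logBK\loc_p\xi$. Each coordinate of $u_\xi$ of degree $n$, as a function of $\xi$, lies in $R_n$. By (\ref{eqn:admissible}), the same holds for each monomial of degree $n\in\{1,2,3\}$, and the constants lie in $R_2$. Now apply Lemma \ref{lemma:degrees}.
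\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $\Sel_\alpha\neq\emptyset$. The functions $J_4$, $J_3$, $J_1J_2$, $J_1^3$, $J_1$, $1$ on $\Sel_\alpha$ span a finite-dimensional space. Choose $\Sigma$ so that restriction to $\Sigma$ is injective on this space. It then suffices to find the relation in $R$. Put
\[
T=\langle w,\ w^3,\ w\tau_\ell,\ \rho_\ell,\ s\rangle .
\]
By (b), either $\rho_\ell=0$ or $w\tau_\ell\in\langle w\rangle$, so $\dim T\le4$. By (a), we have $R_3\subseteq T+\langle1\rangle$, and $R_3=T$ if $\alpha$ is symmetric.

Corollary \ref{cor:membership} shows that $J_1$, $J_1^3$ and $J_1J_2$ lie in $wR_2\subseteq T$. It also shows that $J_3-\epsilon_3$ and $J_4-\epsilon_4$ lie in $T$ for some constants $\epsilon_3,\epsilon_4$, which we take to be zero if $\alpha$ is symmetric. Five vectors in $T$ are linearly dependent, and this gives the relation.

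It remains to express the $c_i$ in periods. If $J_4$, $J_3$, $J_1J_2$, $J_1^3$, $J_1$ are already dependent on $\Sigma$, take $\epsilon_3=\epsilon_4=0$ and apply Cramer's rule to the matrix of their values. It gives a nontrivial relation whose nonzero coefficients are minors, up to sign. If they are independent, the relation just found is the only one among these five functions and $1$, up to a scalar. Then Cramer's rule applies to the six functions. In both cases, the $c_i$ are polynomials over $\Zb$ in the $J_n(\xi)$ for $\xi\in\Sigma$. \qed

\begin{rem}
In \cite{Cor21}, the $c_i$ are required to be the values of a period homomorphism $\Oc(W)\to\Qp$ on elements that are not all zero. That map is a homomorphism of $\Qp$-algebras, hence surjective, so our nonzero vector $(c_i)$ meets the requirement. The minors above take the place of the shuffle expressions of \cite[\S 11.4]{Cor21}, which we do not rederive. For symmetric $\alpha$, any four integral points of type $\alpha$ with independent vectors $(J_4,J_3,J_1J_2,J_1^3,J_1)$ determine the function up to a scalar.
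\end{rem}

\begin{rem}\label{rem:bernoulli}
The constants $\epsilon_3,\epsilon_4$ come only from the $\rho_v$ with $v\neq\ell$. On the $m$th component of a split $N$-gon, $\rho_v$ is proportional to the Bernoulli value $B_3(m/N)$ (\cite{SS91}; see \cite[\S 2.2]{BBD26}), which vanishes exactly when $2m\equiv0 \pmod N$. This is why we expect the constants to be necessary for non-symmetric $\alpha$ in general. The proof does not use this formula.
\end{rem}

\appendix

\section{Unipotent Subgroups and Cohomology}

The following standard lemma is included with its proof for completeness.

\begin{lemma}\label{lemma:cocycles}
Let a profinite group $\Gc$ act continuously on a unipotent group $H$ over $\Qp$, and let $H'$ be a $\Gc$-stable algebraic subgroup. In (1) and (2), suppose that $H'$ is normal with abelian quotient $M$.
\begin{enumerate}
\item A class in $H^1(\Gc;H)$ with trivial image in $H^1(\Gc;M)$ comes from $H^1(\Gc;H')$.
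\item If $M^{\Gc}=0$, then $H^1(\Gc;H')\to H^1(\Gc;H)$ is injective.
\item Suppose that $\Gc=G_p$ and that $\Lie H$ is crystalline. A class in $H^1(G_p;H')$ whose image in $H^1(G_p;H)$ is crystalline is itself crystalline.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the cocycle $\eta$ has image $g\mapsto g(m)-m$ in $M$. Lift $m$ to $u\in H$. The equivalent cocycle $g\mapsto u\,\eta(g)\,g(u)^{-1}$ takes values in $H'$.

(2) Suppose that $\eta$ and $\eta'$ take values in $H'$ and that $\eta'(g)=u\,\eta(g)\,g(u)^{-1}$ for some $u\in H$. The image of $u$ in $M$ is then $\Gc$-invariant, so $u\in H'$.

(3) The $H'$-torsor is a $G_p$-stable closed subscheme of the $H$-torsor it induces. Its coordinate ring is thus a quotient of a union of crystalline representations, and quotients of crystalline representations are crystalline.
\end{proof}

\end{document}
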